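# Framings of $W_{g,1}$ via a Dehn twist and its mirror image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers and Randal-Williams counted the framings of $W_{g,1}=D^{2n}\#(S^n\times S^n)^{\#g}$ up to homotopy and diffeomorphism relative to the boundary. We give a short proof of their theorem in its full range, including dimensions two and four. The proof uses explicit diffeomorphisms and no structure theory of mapping class groups. It also shows that the framed bordism class is a complete invariant.

## 1. Introduction

Let $M=(S^n\times S^n)^{\#g}$, and let $W=W_{g,1}$ be the complement of an open disc in $M$. Fix a framing $\ell_\partial$ of $TW|_{\partial W}$ that extends over $W$. Let $\mathcal F_\partial$ be the set of its extensions, up to homotopy relative to the boundary. The group $\Gamma=\pi_0\mathrm{Diff}_\partial(W)$ acts on $\mathcal F_\partial$.

Capping off with a fixed stably framed disc (see §6) gives a map
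$$\beta\colon \mathcal F_\partial/\Gamma\longrightarrow \Omega^{\mathrm{fr}}_{2n}=\pi_{2n}^s .$$

**Theorem.** *Let $n\ge1$ and $g\ge1$, with $g\ge 2$ if $n=1$. Then $\Gamma$ has two orbits on $\mathcal F_\partial$ if $n=1,3,7$ or $n\equiv0\pmod 4$, and one orbit otherwise.*

*Moreover, $\beta$ is injective. Its image is $\{0,\eta^2\}$, $\{0,\nu^2\}$, $\{0,\sigma^2\}$ for $n=1,3,7$ respectively, and $J(\pi_{2n}SO)$ for all other $n$.*

### Previous work

The count of orbits is Theorem A of Kupers and Randal-Williams [KR]. The case $n=1$ is due to Randal-Williams [RW, Theorem 2.9] and is quoted in [KR]; see also Kawazumi [Ka].

For $n\geq2$, the only earlier proof I know is that of [KR]. It uses:

- Kreck's description of $\Gamma$, and theorems of Wall and Quinn in dimension four;
- the Galatius–Randal-Williams theorem on the stable homology of moduli spaces;
- smoothing theory and the homotopy groups of $G/\mathrm{Top}$;
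- the abelianisations of several arithmetic groups;
- the unstable computations of Kervaire, Paechter and Levine.

That method also describes the stabilisers of framings, which we do not study.

### What is new

The proof below uses none of these results, and it treats the surface case directly. The main difficulty is to show that an element of
$$K=\ker\big(\pi_{2n}SO(2n)\to\pi_{2n}SO\big),$$
inserted into a framing on a small disc, can be removed by a diffeomorphism. In [KR] this is deduced indirectly, by comparing orders of abelianisations. We show instead that *a Dehn twist and its mirror image produce generators of $K$* (Proposition 2). We never need to compute $K$.

There are two further simplifications. Burnside's lemma replaces the theory of quadratic refinements, and the single invariant $\beta$ distinguishes the orbits in every dimension.

Several ingredients have earlier sources. The homotopy class of the gradient pair in §3 is the enhanced Milnor number of Neumann and Rudolph [NR]. Keating and Randal-Williams [KeR, §5] study the related interaction of Dehn twists with almost complex structures. The diffeomorphisms in Lemma 3 are standard; see [Kr] for high dimensions and [J] for surfaces.

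### Classical inputs

Besides textbook topology and the mod 2 Picard–Lefschetz formula, stated as (1) below, we use three facts.

**(A)** By Bott periodicity, $\pi_3SO=\pi_7SO=\mathbb Z$, and $\pi_{2n}SO$ is $\mathbb Z/2$ if $4\mid n$ and zero otherwise. The map $\pi_kSO(m)\to\pi_kSO$ is onto for $k\le m-1$ and bijective for $k\le m-2$.

**(B)** For $m\geq1$, the image of $\pi_mSO(m)\to\pi_mSO$ contains $2\pi_mSO$. The map is onto if $m\ne1,3,7$.

To see this, represent a stable class by a bundle of rank $m+1$ on $S^{m+1}$. If its Euler number is even, add a multiple of the class of $TS^{m+1}$ to make it zero. (For even $m$ it is already zero.) The bundle then reduces to rank $m$. Finally, $w_{m+1}$ vanishes on all bundles over $S^{m+1}$ unless $m=1,3,7$ [M].

**(C)** The stable $J$-homomorphism is injective on $\pi_1SO$, and on $\pi_{8k}SO$ for $k\geq1$ [A, Theorem 1.1]. The Hopf classes $\eta,\nu,\sigma$ lie in the image of $J$ and have nonzero squares [T].

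Adams's theorem is used only in §6. It is also in the background of [KR], which uses that diffeomorphisms of $D^{2n}$ act trivially on its framings. That statement includes the stable parallelisability of homotopy $(2n+1)$-spheres, whose standard proof [KM, Theorem 3.1] uses Adams's theorem.

## 2. Forgetting the boundary condition

Orient $W$ by $\ell_\partial$. All framings will be positively oriented. Put $G=GL_{2n}^+(\mathbb R)\simeq SO(2n)$. Any two framings of an oriented $2n$-manifold $X$ have the form $\ell$ and $\ell h$ for a map $h\colon X\to G$. For an orientation-preserving diffeomorphism $f$,
$$f^*(\ell h)=(f^*\ell)(h\circ f).$$

Suppose $X$ is compact and connected. For $c\in\pi_{2n}G$ put
$$\ell\#c=\ell\,(c\circ\rho),$$
where $\rho\colon(X,\partial X)\to(S^{2n},*)$ has degree one. By Hopf's theorem $\rho$ is unique up to homotopy, so we may take it to be the collapse onto any small oriented disc. This defines an action of $\pi_{2n}G$ on $\mathcal F_\partial$. It commutes with $\Gamma$, because $\rho\circ f\simeq\rho$.

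Let $\mathcal F$ be the set of *free* homotopy classes of framings of $W$, with no boundary condition. The manifold $W$ is homotopy equivalent to a wedge of $2g$ spheres. These are represented by $a_i=S^n\times\{*\}$ and $b_i=\{*\}\times S^n$ in the $i$th summand. Thus $\mathcal F$ is a torsor for $[W,G]=H^n(W;\pi_nG)$, and $\Gamma$ acts affinely:
$$f^*(\ell+u)=f^*\ell+f^*u .$$

**Lemma 1.** *The map $\mathcal F_\partial\to\mathcal F$ is onto, and its fibres are the orbits of $\pi_{2n}G$. The same holds for stable framings, with $SO$ in place of $G$.*

*Proof.* The inclusion of $\partial W$ in $W$ represents the sum of the Whitehead products $[a_i,b_i]$, or a product of commutators if $n=1$. These vanish in a topological group, so every $h\colon W\to G$ is null-homotopic on $\partial W$. Surjectivity follows by homotopy extension.

By the Puppe sequence
$$\pi_{2n}G\longrightarrow[W/\partial W,G]\longrightarrow[W,G],$$
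a map $W/\partial W\to G$ is null-homotopic on $W$ exactly when it is homotopic to some $c\circ\rho$. This identifies the fibres. The stable case is identical. ∎

## 3. A Dehn twist and its mirror image

Consider the two maps $\mathbb C^{n+1}\to\mathbb C$ given by
$$q_+(z)=z_0^2+z_1^2+\dots+z_n^2,\qquad q_-(z)=\bar z_0^{\,2}+z_1^2+\dots+z_n^2 .$$
They differ by a reflection of the domain. Let $q$ be either one. We recall the construction of its monodromy.

Let $B$ be the closed unit ball, and let $\Delta\subset\mathbb C$ be the closed disc of radius $\frac12$. The fibre $N=B\cap q^{-1}(\frac12)$ is diffeomorphic to the disc bundle of $TS^n$. For $q_+$, a diffeomorphism is $x+iy\mapsto(x/|x|,2y)$.

The map $q$ is a submersion away from $0$, and $q|_{\partial B}$ is a submersion wherever $|q|<1$. By Ehresmann's theorem we may trivialise $q$ over $\Delta$ near $\partial B$. We may then choose a smooth family of diffeomorphisms
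$$\Phi_t\colon N\longrightarrow B\cap q^{-1}(\tfrac12e^{2\pi it}),\qquad t\in[0,1],\quad \Phi_0=\mathrm{id},$$
agreeing with this trivialisation near $\partial N$. The *Dehn twist* is $\tau=\Phi_1\in\mathrm{Diff}_\partial(N)$. We write $N_\pm$ and $\tau_\pm$ to specify the choice of $q$.

Suppose $N$ is embedded in the interior of $W$, with its zero section representing $v$. Extend $\tau$ by the identity. The Picard–Lefschetz formula [L, §6] says that $\tau$ acts on $H_n(W;\mathbb F_2)$ by
$$T_v(x)=x+(x\cdot v)\,v. \tag{1}$$

**Proposition 2.** *Let $n\ge2$. There are orientations and framings $\lambda_\pm$ of $N_\pm$, and elements $\kappa_+,\kappa_-$ that together generate $K$, such that*
$$\tau_\pm^*\lambda_\pm\simeq\lambda_\pm\#\kappa_\pm\quad\text{relative to }\partial N_\pm .$$

*Proof.* **Step 1: generators of $K$.** Let $V=SO(2n+2)/SO(2n)$ be the space of real orthonormal pairs $(a,b)$ in $\mathbb C^{n+1}$. Since $\pi_{2n}SO(2n+2)=\pi_{2n}SO$, the group $K$ is the image of
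$$\partial\colon\pi_{2n+1}V\longrightarrow\pi_{2n}SO(2n).$$
Define $\omega_\pm\colon S^{2n+1}\to V$ by
$$\omega_\pm(z)=\big(z,\ (\pm iz_0,iz_1,\dots,iz_n)\big).$$
We claim that these two classes generate $\pi_{2n+1}V$. Both are sections of the bundle $S^{2n}\to V\to S^{2n+1}$, and $\pi_{2n+1}S^{2n}=\mathbb Z/2$. So it suffices to show that they are not homotopic.

Consider the map
$$m\colon(\mathbb R/\pi\mathbb Z)\times V\to S^{2n+1},\qquad m(\theta,(a,b))=e^{-i\theta}(a\cos\theta+b\sin\theta).$$
We have
$$m(\theta,\omega_+(z))=z,\qquad m(\theta,\omega_-(z))=(e^{-2i\theta}z_0,z_1,\dots,z_n).$$
These two maps $S^1\times S^{2n+1}\to S^{2n+1}$ come from the trivial and the nontrivial loop in $SO(2n+2)$. Their Hopf constructions are the images of those loops under $J$, namely $0$ and $\eta\neq0$. Hence $\omega_+\not\simeq\omega_-$, and $\partial\omega_+,\partial\omega_-$ generate $K$.

**Step 2: the tangent bundle of the fibres.** Let $\xi=\ker dq$, a bundle over $\mathbb C^{n+1}\setminus0$. On the unit sphere,
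$$(\nabla\operatorname{Re}q_\pm,\ \nabla\operatorname{Im}q_\pm)(z)=2\,\omega_\pm(\bar z).$$
So there $\xi$ is the pullback, along $z\mapsto\omega_\pm(\bar z)$, of the oriented bundle over $V$ with fibre $\{a,b\}^\perp$. This orients $\xi$, and hence $N$. The bundle over $V$ has frame bundle $SO(2n+2)\to V$, and complex conjugation has degree $\pm1$. Therefore the clutching class of $\xi$ on the unit sphere is $\partial\omega_\pm$, up to sign.

Now consider
$$\Sigma=\partial\big(B\cap q^{-1}\Delta\big)=\{z:\max(|z|^2,2|q(z)|)=1\}.$$
Since $q$ is homogeneous, radial projection is a homeomorphism $\Sigma\to S^{2n+1}$ preserving $\xi$. On the other hand,
$$\Sigma=\bigcup_t\Phi_t(N)\ \cup\ (\Delta\times\partial N),$$
and $\xi$ on the second piece is the pullback of $TN|_{\partial N}$.

**Step 3: the twist changes a framing by the clutching class.** Choose an interior point $x_0\in N$ and put $p=\Phi_{1/2}(x_0)$. Since $\Sigma\setminus p$ is contractible, $\xi$ has a positively oriented framing $s$ there. Since $\Delta$ is contractible, we may homotope $s$ to be independent of the first coordinate on $\Delta\times\partial N$.

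Put $\lambda=s|_N$ and write
$$\Phi_t^*s=\lambda\,h(\cdot,t),\qquad h\colon (N\times[0,1])\setminus\{(x_0,\tfrac12)\}\longrightarrow G .$$
Then $\tau^*\lambda=\lambda\,h(\cdot,1)$, and $h=1$ on $A=(N\times0)\cup(\partial N\times[0,1])$. On a small sphere about the puncture, $h$ compares $s$ with a framing of $\xi$ that extends over $p$. So there it represents the clutching class, up to sign.

Take a small disc $D\subset N$ about $x_0$, and put $Q=D\times[\frac14,1]$. The closure of $(N\times[0,1])\setminus Q$ deformation retracts to $A$. After a homotopy relative to $A$, we may therefore assume that $h=1$ on this closure. Now $h(\cdot,1)$ is supported in $D$. Its class $\kappa\in\pi_{2n}G$ is that of $h|_{\partial Q}$, and so that of $h$ on the small sphere.

Thus $\tau^*\lambda\simeq\lambda\#\kappa$ relative to $\partial N$. For $q=q_\pm$, the class $\kappa=\kappa_\pm$ equals $\partial\omega_\pm$ up to sign. By Step 1 these two classes generate $K$. ∎

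## 4. Framings without a boundary condition

Call $n$ *exceptional* if $n=1,3,7$. In that case $\pi_nG=\mathbb Z$, and we put $I=2\mathbb Z$. For all other $n$ put $I=\pi_nG$.

**Lemma 3.** *For every $\ell\in\mathcal F$ and $u\in H^n(W;I)$, the class $\ell+u$ lies in the $\Gamma$-orbit of $\ell$. In particular, $\Gamma$ is transitive on $\mathcal F$ unless $n$ is exceptional.*

*Proof for $n\ge2$.* It suffices to treat a class $u$ that vanishes on all the basis spheres but one, say $b_i$. Choose a small disc $D\subset S^n\setminus\{*\}$ such that the subset $S^n\times D$ of the $i$th summand lies in the interior of $W$. This subset meets $b_i$ in $\{*\}\times D$ and misses the other basis spheres.

Regard $SO(n)$ as the group of rotations of $S^n$ fixing $*$. Given a smooth map $\alpha\colon D\to SO(n)$ equal to $1$ near $\partial D$, put
$$f(x,y)=(\alpha(y)x,\,y)$$
on $S^n\times D$, and extend by the identity. Then $f$ fixes $b_i$ pointwise, and its derivative along $\{*\}\times D$ is $\alpha(y)\oplus1$.

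We may homotope $\ell$ to be a product framing along this disc. So $f^*\ell-\ell$ takes the value $-[\alpha]\in\pi_nG$ on $b_i$, and vanishes on the other basis spheres. Since $\pi_nG=\pi_nSO$, fact (B) shows that every value in $I$ occurs.

*Proof for $n=1$, $g\geq2$.* For an oriented simple closed curve $c$, let $w(c)$ be its winding number with respect to $\ell$, and let $c^*$ be its Poincaré dual. The Dehn twist $t_c$ inserts a copy of $c$, with sign, at each crossing with a transverse curve. With a suitable sign convention for duality, this gives
$$t_c^*\ell=\ell+w(c)\,c^*.$$

Let $c$ be $a_i$ or $b_i$. Form $c'$ by band-summing a parallel copy of $c$ with the boundary of another handle. Then $c$ and $c'$ are disjoint and cobound a subsurface of genus one. So $c'^*=c^*$, and $w(c)-w(c')=\pm2$ by the Poincaré–Hopf theorem. Hence $t_ct_{c'}^{-1}$ takes $\ell$ to $\ell\pm2c^*$. The classes $2c^*$ generate $H^1(W;2\mathbb Z)$. ∎

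For exceptional $n$, put $\overline{\mathcal F}=\mathcal F/H^n(W;2\mathbb Z)$. This is a finite affine space over $U=H^n(W;\mathbb F_2)$. By Lemma 3, $\mathcal F/\Gamma=\overline{\mathcal F}/\Gamma$.

**Lemma 4.** *If $n$ is exceptional, then $\Gamma$ is transitive on $U\setminus0$ and has at most two orbits on $\overline{\mathcal F}$.*

*Proof.* Identify $U$ with $H_n(W;\mathbb F_2)$ using the intersection form. Every nonzero class $v$ is represented by an embedded sphere: take $a_i$, $b_i$ or the diagonal in each summand where $v$ is nonzero, and join these by tubes.

The normal bundle of this sphere is stably trivial, so its clutching class is a multiple of that of $TS^n$. As $n$ is exceptional, both bundles are trivial. The sphere thus has a neighbourhood diffeomorphic to $N$. By (1), $\Gamma$ realises every transvection $T_v$.

If $x\cdot y=1$, then $T_{x+y}x=y$. For arbitrary nonzero $x,y$ there is a $z$ with $x\cdot z=z\cdot y=1$. This proves transitivity.

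The fixed set of an affine map is either empty or a translate of the fixed space of its linear part. So each element of $\Gamma$ has at most as many fixed points on $\overline{\mathcal F}$ as on $U$. By Burnside's lemma, applied to the finite image of $\Gamma$ in the affine group,
$$|\overline{\mathcal F}/\Gamma|\le|U/\Gamma|=2. \qquad ∎$$

## 5. The upper bound

**Proposition 5.** *The group $K$ acts trivially on $\mathcal F_\partial/\Gamma$.*

*Proof.* For $n=1$ we have $\pi_2G=0$, so assume $n\ge2$. Let $(N,\tau,\lambda,\kappa)$ be either set of data from Proposition 2. It suffices to show that $\kappa$ acts trivially.

Embed $N$ as a tubular neighbourhood of the diagonal in $S^n\times S^n$. After reflecting one factor if necessary, the embedding preserves orientation. Forming connected sums and removing a disc away from its image gives an embedding $N\subset\operatorname{int}W$. Its zero section represents a primitive class $v\in H_n(W;\mathbb Z)$.

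Let $P\subset\mathcal F$ consist of the classes whose restriction to $N$ is freely homotopic to $\lambda$. Since $v$ is part of a basis, $P$ is nonempty, and it is a coset of $\{u:u(v)=0\}$.

Suppose $\ell\in\mathcal F_\partial$ lies over $P$. By homotopy extension it has a representative equal to $\lambda$ on $N$. Proposition 2 then gives
$$\tau^*\ell=\ell\#\kappa. \tag{2}$$

We claim that *every $\Gamma$-orbit in $\mathcal F$ meets $P$.* If $n$ is not exceptional, there is only one orbit. Otherwise, let $\overline P\subset\overline{\mathcal F}$ be the image of $P$. It is an affine hyperplane, and $\tau$ fixes it pointwise by (2) and Lemma 1. By Lemma 3 it suffices to show that every orbit in $\overline{\mathcal F}$ meets $\overline P$.

Suppose an orbit $O$ misses $\overline P$. Then $O$ lies in the one other parallel hyperplane. The differences of points of $O$ therefore form a $\Gamma$-invariant subset of a proper subspace of $U$. By Lemma 4 this subset is $\{0\}$, so $O$ is a single point. Thus $\tau$ fixes a hyperplane and a point outside it, and so acts trivially on $\overline{\mathcal F}$. This contradicts (1), and proves the claim.

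By Lemma 1, the orbits of $\pi_{2n}G$ on $\mathcal F_\partial/\Gamma$ are the fibres of $\mathcal F_\partial/\Gamma\to\mathcal F/\Gamma$. By the claim and (2), each fibre contains a point fixed by $\kappa$. Since $\pi_{2n}G$ is abelian, $\kappa$ fixes the whole fibre. ∎

Each of these fibres is therefore an orbit of $\pi_{2n}G/K$, which embeds in $\pi_{2n}SO$. Lemmas 3 and 4 and fact (A) now give
$$|\mathcal F_\partial/\Gamma|\ \le\ |\mathcal F/\Gamma|\cdot|\pi_{2n}SO|\ \le\ \begin{cases}2&\text{if } n=1,3,7\text{ or }4\mid n,\\ 1&\text{otherwise.}\end{cases}\tag{3}$$

## 6. The lower bound

The manifold $M$ bounds a handlebody in $\mathbb R^{2n+1}$, so it has a null-bordant stable framing. By the stable version of Lemma 1, the restriction of this framing to $\partial W$ is homotopic to the stabilisation of $\ell_\partial$. So $\ell_\partial$ extends stably over the disc $M\setminus\operatorname{int}W$. Fix one such extension.

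Each $\ell\in\mathcal F_\partial$ now determines a stable framing of $M$, and we let $\beta(\ell)$ be its bordism class. Elements of $\Gamma$ extend over the disc by the identity, so $\beta$ is $\Gamma$-invariant.

*Every stable framing of $M$ arises in this way, up to homotopy.* Indeed, it can be homotoped to agree with the fixed framing on the disc. It then comes from $\mathcal F_\partial$ by the two versions of Lemma 1, because the maps
$$\pi_nG\to\pi_nSO\qquad\text{and}\qquad\pi_{2n}G\to\pi_{2n}SO$$
are onto, by (A) and (B) respectively.

The image of $\beta$ is thus the set of all bordism classes of stable framings of $M$. Recall that the stable framings of $S^m$ represent exactly $J(\pi_mSO)$. Also, connected sums and products of stably framed manifolds represent sums and products.

- Since $M=M\#S^{2n}$, the image of $\beta$ contains $J(\pi_{2n}SO)$, and in particular $0$. If $4\mid n$, this group has two elements, by (A) and (C).
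- If $n=1,3,7$, then $S^n$ has a stable framing representing $\eta,\nu,\sigma$ respectively. Give one summand $S^n\times S^n$ the product framing, and give the others null-bordant framings. The image of $\beta$ then contains $\eta^2,\nu^2,\sigma^2$ respectively, which is nonzero by (C).

In every case we have found as many distinct values of $\beta$ as the upper bound in (3). Hence that bound is attained, $\beta$ is injective on $\mathcal F_\partial/\Gamma$, and its image is as stated. This proves the Theorem. ∎
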